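\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,times}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{observation}{Observation}[section]
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\h}{\mathrm{h}}

\title{Induced Cycles and Paths Are Harder Still:\\ Optimal Local Reductions from Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how large a clique can be reduced to the detection of a fixed induced pattern. For paths and even cycles, Dalirrooyfard and Vassilevska Williams [FOCS'22] reached a size two less than the largest clique minor of the pattern's complement. We improve this to $\ceil{3k/4}-1$ for all such cycles on $k\ge6$ nodes and all paths on $k\ge 8$ nodes. In particular, detecting an induced $6$-cycle is as hard as detecting a $4$-clique, which closes the gap for combinatorial algorithms.

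We then show that $\ceil{3k/4}-1$ is exactly optimal among \emph{local} reductions of near-linear size, in which each adjacency of the output depends on $n^{o(1)}$ adjacencies of the input. This follows from a limit of $(k+\sigma(H))/2$ for every $k$-node pattern $H$ other than a clique or an independent set, where $\sigma$ is a classical partition parameter. For almost all patterns we attain this limit up to an additive $O(\log^4k)$. The resulting cliques have size above $k/2$, while clique minors give only $O(k/\sqrt{\log k})$.

Finally, no local reduction improves the constant $3/4$ for paths and cycles, even if it outputs polynomially many graphs of polynomial size.
\end{abstract}

\section{Introduction}

Let $H$ be a fixed graph on $k$ nodes. In induced $H$-detection we are given an $n$-node host graph and must decide whether some $k$ of its nodes induce a graph isomorphic to $H$. The problem reduces to $k$-clique detection \cite{NP}, so clique size is a natural scale for its difficulty. We say that $H$ is \emph{at least as hard as $t$-clique} if there is an $O(n^2)$ time algorithm that turns an $n$-node graph $G$ into an $O(n)$-node graph that has an induced $H$ exactly when $G$ has a $t$-clique.

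\begin{center}\emph{What is the largest such $t$ for a given pattern?}\end{center}

The question involves no hardness hypothesis. This is useful at present: the sharp form of the $k$-clique hypothesis was refuted in 2026 (see the account in \cite{Rect}), although no $n^{o(k)}$ time algorithm for $k$-clique is known \cite{Note}. A reduction transfers to $H$ whatever the complexity of $t$-clique turns out to be.

The path $P_k$ and the cycle $C_k$ on $k$ nodes are the basic test cases. Floderus et al.\ \cite{FKLL} obtained $t\approx k/2$ from their independent sets. Dalirrooyfard and Vassilevska Williams \cite{DV} obtained $t\approx 3k/4$ from clique minors. Write $\eta(H)$ for the size of the largest clique minor of $H$, and $\bar H$ for the complement. They proved that a pattern $H$ that is a core (it has no homomorphism to a proper subgraph) is at least as hard as $\eta(H)$-clique. This gives $t=\eta(\bar C_k)=\floor{3k/4}$ for odd cycles. When $H$ is a path or an even cycle, $\bar H$ is not a core, and they proved $t=\eta(\bar H)-2$ \cite[Theorem 2.3]{DV}.

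On the other side, Bl\"aser, Komarath and Sreenivasaiah \cite{BKS} detect $P_k$ and $C_k$ for $k\ge5$ in $O(n^{k-2})$ time combinatorially, that is, without fast matrix multiplication. One would therefore hope to reach $t=k-2$. This was open already for $C_6$; see also the discussion in \cite{AAF}.

\section{Our results}

We make three contributions.
\begin{enumerate}
\item We improve the hardness of induced paths and even cycles, and reach $t=k-2$ for $C_6$.
\item We bound what local reductions can achieve. For paths and cycles the bound matches our reductions exactly.
\item For almost all patterns we beat the clique minor bound by an unbounded factor, and come within a polylogarithmic additive term of the best local reduction.
\end{enumerate}

\paragraph{Hardness for induced cycles and paths.}

\begin{theorem}\label{thm:main}
\textbf{(Hardness of $P_k$ and $C_k$)} Let $H$ be $C_k$ with $k\ge6$, or $P_k$ with $k\ge8$. Then $H$ is at least as hard as $(\ceil{3k/4}-1)$-clique. If $k\ge7$, the same holds for detecting $\bar H$ as a not necessarily induced subgraph.
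\end{theorem}

Table~\ref{tab} compares this with the earlier bounds.\footnote{The proof in \cite{DV} loses only $1$, rather than $2$, if a largest clique minor has both ends of the path in one branch set. This is possible for $k\equiv2,3\pmod 4$. In these cases Theorem~\ref{thm:main} gives the full value $\eta(\bar H)$.} For odd cycles the clique size is that of \cite{DV}, and only its optimality is new.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Pattern & Earlier \cite{FKLL,DV} & Theorem~\ref{thm:main} & Limit (Theorem~\ref{thm:limit})\\
\hline\hline
$C_6$ & $3$ & $\mathbf{4}$ & $4$\\ \hline
$C_{4m}$, $P_{4m}$ & $3m-2$ & $\mathbf{3m-1}$ & $3m-1$\\ \hline
$P_{4m+1}$ & $3m-1$ & $\mathbf{3m}$ & $3m$\\ \hline
$C_{4m+2}$, $P_{4m+2}$ & $3m-1$ & $\mathbf{3m+1}$ & $3m+1$\\ \hline
$P_{4m+3}$ & $3m$ & $\mathbf{3m+2}$ & $3m+2$\\ \hline
$C_k$, $k\ge7$ odd & $\floor{3k/4}$ & $\floor{3k/4}$ & $\floor{3k/4}$\\ \hline
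\end{tabular}
\caption{Clique sizes that reduce to induced paths and cycles. Here $m\ge2$.}
\label{tab}
\end{table}

Induced $C_6$ can be detected combinatorially in $O(n^4)$ time \cite{BKS}, and in $\tilde O(m^2)$ time in graphs with $m$ edges \cite{KKMS}. By Theorem~\ref{thm:main}, both exponents are conditionally optimal.

\begin{corollary}
If combinatorial $4$-clique detection needs $n^{4-o(1)}$ time, then combinatorial induced $C_6$-detection needs $n^{4-o(1)}$ time, and $m^{2-o(1)}$ time in terms of the number of edges.
\end{corollary}

\paragraph{The limits of local reductions.}
From now on the input $G$ of $t$-clique is $t$-partite, with classes $V_1,\dots,V_t$ of size $n$. The general case reduces to this one by taking $t$ copies of the node set. A symmetric $0/1$ matrix describes a graph: the nodes are the indices with diagonal entry $1$, and the other entries give their adjacencies.

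\begin{definition}
Fix $H$, $t\ge2$, and reals $a\ge0$ and $s>0$. A \emph{local $(a,s)$-reduction} from $t$-clique to $H$ specifies, for infinitely many $n$, a list of at most $n^{a+o(1)}$ symmetric $0/1$ matrices of order at most $n^{s+o(1)}$. Each entry is computed by a decision tree that queries $n^{o(1)}$ adjacencies of $G$. We require that $G$ has a $t$-clique if and only if one of the listed graphs has an induced $H$. The reduction is \emph{size-preserving} if $(a,s)=(0,1)$.
\end{definition}

The definition puts no restriction on running time, or on what the nodes of the output represent. The reductions from clique in \cite{FKLL,DVV,DV} are local, and so are the clique embeddings of \cite{FKZ}. All our reductions are local and size-preserving.

Let $\sigma(H)$ be the largest value of $r_1+r_2$ such that $V(H)$ \emph{cannot} be partitioned into $r_1$ cliques and $r_2$ independent sets, with empty sets allowed. The number $\sigma(H)+1$ was used by Pr\"omel and Steger \cite{PS} to count the graphs with no induced $H$.

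\begin{theorem}\label{thm:limit}
\textbf{(Size-preserving reductions)} Let $H$ be a $k$-node pattern that is neither complete nor edgeless. If there is a size-preserving local reduction from $t$-clique to $H$, then $t\le(k+\sigma(H))/2$.
\end{theorem}

\begin{lemma}\label{lem:sigma}
For $k\ge5$ we have $\sigma(P_k)=\sigma(C_k)=\ceil{k/2}-1$. Almost all $k$-node graphs $H$ have $\sigma(H)=(1+o(1))\,k/(2\log_2k)$.
\end{lemma}

The lemma is proved in the appendix. ``Almost all'' means a $1-o(1)$ fraction of the labeled graphs as $k\to\infty$. Since $\floor{(k+\ceil{k/2}-1)/2}=\ceil{3k/4}-1$, we get an exact answer.

\begin{corollary}
For $C_k$ with $k\ge6$ and $P_k$ with $k\ge8$, the largest $t$ that admits a size-preserving local reduction from $t$-clique is $\ceil{3k/4}-1$.
\end{corollary}

One could still try to start from a much larger clique, pack many of its nodes into each host node, and make many calls to the detection algorithm. For local reductions this does not change the constant.

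\begin{theorem}\label{thm:blowup}
\textbf{(Reductions of any polynomial size)} Let $k\ge5$. If there is a local $(a,s)$-reduction from $t$-clique to $P_k$ or to $C_k$, then $t\le a+(3k/4+8)s$.
\end{theorem}

Suppose that $t$-clique needs $n^{ct}$ time, where $c\le1$. The exponent that such a reduction transfers to the pattern is $(ct-a)/s$, which is at most $c(3k/4+8)$ by the theorem. So hardness of $(k-2)$-clique, or even of $0.76k$-clique, cannot be proved for large $k$ by a local reduction. We neither prove nor rule out such hardness under other kinds of reductions.

\paragraph{Beyond clique minors.}
Almost all $k$-node graphs have $\eta(H),\eta(\bar H)=O(k/\sqrt{\log k})$ \cite{BCE}, which caps what the theorem of \cite{DV} on cores gives for them. For induced detection we show that the right value is essentially that of Theorem~\ref{thm:limit}.

\begin{theorem}\label{thm:random}
\textbf{(Hardness of almost all patterns)} Almost every $k$-node pattern $H$ is at least as hard as $t$-clique for some
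\[
t\ \ge\ \frac{k+\sigma(H)}2-\log_2^4k\ =\ \frac k2+\Big(\frac14+o(1)\Big)\frac{k}{\log_2k}.
\]
\end{theorem}

\subsection{Related work}
Dalirrooyfard, Vuong and Vassilevska Williams \cite{DVV} proved that a pattern containing a $t$-clique is at least as hard as $t$-clique, and that a random pattern is at least as hard as $\Omega(k/\log k)$-clique. Manurangsi, Rubinstein and Schramm \cite{MRS} proved an $n^{\Omega(k)}$ lower bound for all induced patterns under a strong planted clique hypothesis. Abboud, Akmal and Fischer \cite{AAF} gave a subcubic combinatorial algorithm for induced $C_4$, which agrees with the value $\ceil{3k/4}-1=2$ at $k=4$. Sheffield, Vassilevska Williams and Xi \cite{SVX} prove barriers for black-box reductions between triangle problems, in a different model.

\subsection{Organization and notation}
Section~\ref{sec:overview} explains the ideas. Section~\ref{sec:lb} proves Theorems~\ref{thm:main} and~\ref{thm:random}, and Section~\ref{sec:limits} proves Theorems~\ref{thm:limit} and~\ref{thm:blowup}.

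We identify $V(H)$ with $[k]=\{1,\dots,k\}$ and call its elements \emph{positions}. Paths and cycles are numbered in their natural order. We write $\h$ for Shannon entropy, and $X_I$ for the tuple $(X_i)_{i\in I}$.

\section{Technical Overview}\label{sec:overview}

\paragraph{The reduction of \cite{DV}.}
The host graph has one part for each position. The parts in one branch set of a clique minor represent the same node of the clique, and equality tests keep them consistent. Parts in different branch sets test adjacency in $G$. The danger is a copy of $H$ that uses some part twice. In \cite{DV} this is prevented by shrinking the parts of two branch sets to single nodes, which gives up two nodes of the clique.

\paragraph{Our reductions.}
We use the same framework with two changes. First, the equality tests can themselves prevent repeated parts. If a copy has two nodes in one part, then each of its nodes in the partner part fails the test against one of them, and so gets an extra neighbor. We place the partners where a path or cycle has no room for that neighbor. Second, in the induced problem both edges and non-edges of $H$ can carry tests. For $C_6$ and for random patterns we test pairs of both kinds, and leave enough pairs untested to force every copy into the intended position.

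\paragraph{The limits.}
We run an arbitrary local reduction on a graph that consists of one random clique. If the reduction preserves size, entropy shows that at least $2t-k$ nodes of the clique are represented only once and are tested directly against each other. These tests can be set to realize any adjacencies we like. If there are more than $\sigma(H)$ such nodes, we can produce a copy of $H$ from an input with no $t$-clique.

For larger reductions we use a cancellation modulo $2$ from \cite{BKS}. It shows that the whole clique must be tested without using the pairs of some nearly perfect matching on the copy. We then prove an information inequality: under this restriction, $k$ host nodes carry at most $3k/4+8$ host nodes' worth of information about the clique.

\section{Lower bounds}\label{sec:lb}

\subsection{Templates}

\begin{definition}
A \emph{template} of order $t$ for $H$ consists of the following.
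\begin{itemize}
\item Disjoint \emph{blocks} $B_1,\dots,B_t\subseteq[k]$, each of size one or two. Two positions that form a block are \emph{partners}. A position in no block is an \emph{anchor}.
\item A set $F$ of \emph{tested} pairs of non-anchor positions. It contains every block of size two, and at least one pair between every two blocks.
\item A \emph{type} for each position, either ``clique'' or ``independent''.
\end{itemize}
\end{definition}

Given a template and an input $G$, we build a graph $G^*$ with parts $W_1,\dots,W_k$. If $p\in B_i$, then $W_p$ is a copy of $V_i$. If $p$ is an anchor, then $W_p$ is a single node. Each part is a clique or an independent set, according to its type.

Let $u\in W_p$ and $v\in W_q$ with $p\ne q$. The pair $uv$ \emph{fails} if $pq\in F$ and either
\begin{itemize}
\item $p,q$ are partners and $u,v$ are copies of different nodes of $G$, or
\item $p,q$ are not partners and $u,v$ are copies of nonadjacent nodes of $G$.
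\end{itemize}
If $uv$ does not fail, it is an edge of $G^*$ exactly when $pq\in E(H)$. If it fails, it is an edge exactly when $pq\notin E(H)$. The graph $G^*$ has at most $kn$ nodes and is built in $O(n^2)$ time. Each of its adjacencies depends on at most one adjacency of $G$.

A \emph{transversal} is a set with one node in each part. It is \emph{faithful} if none of its pairs fails.

\begin{observation}\label{obs}
A faithful transversal induces $H$. One exists if and only if $G$ has a $t$-clique.
\end{observation}
\begin{proof}
The first claim holds by construction. Given a clique $x_1,\dots,x_t$, take the copy of $x_i$ in $W_p$ for each $p\in B_i$, together with the anchor nodes. No pair fails. Conversely, in a faithful transversal the nodes chosen for $B_i$ are copies of a single $x_i\in V_i$. A tested pair between $B_i$ and $B_j$ shows that $x_ix_j\in E(G)$.
\end{proof}

So to prove hardness, it is enough to find a template for which every induced copy of $H$ is a faithful transversal.

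\subsection{Hardness of paths and cycles}

We prove Theorem~\ref{thm:main} for $k\ge7$. Choose $m\ge2$ with $4m-1\le k\le4m+2$. Every position has type ``clique'', and $F$ consists of all non-edges of $H$ between non-anchor positions. The blocks are as follows.

\begin{description}
\item[Layout A, for $k\in\{4m-1,4m,4m+1\}$.] Each even position less than $k$ is a block by itself. The other blocks are $\{j,j+2m\}$ for odd $j<2m$. If $k\ge4m$, position $k$ is an anchor.
\item[Layout B, for $k=4m+2$.] Each of $2,4,\dots,2m$ and each of $2m+3,2m+5,\dots,k-1$ is a block by itself. The other blocks are $\{1,2m+1\}$, $\{2m+2,k\}$, and $\{j,k+1-j\}$ for odd $j$ with $3\le j\le2m-1$.
\end{description}

For $k=4m-1,4m,4m+1,4m+2$, the number of blocks is $3m-1,3m-1,3m,3m+1$ respectively. This is $\ceil{3k/4}-1$ in each case. The one-element blocks are pairwise nonadjacent in $C_k$. Partners are at distance at least $3$ in $C_k$, so they are nonadjacent and have no common neighbor. Hence we have a template, for both $C_k$ and $P_k$.

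\begin{lemma}\label{lem:thin}
Let $S$ be a set of $k$ nodes such that $G^*[S]$ is isomorphic to a subgraph of $H$. Then $S$ is a faithful transversal.
\end{lemma}

\begin{proof}
The graph $G^*[S]$ has maximum degree at most $2$ and no cycle of length at most $4$. Let $\mu_p=|S\cap W_p|$. For every edge $pq$ of $H$ the set $W_p\cup W_q$ is a clique, so
\begin{equation}\label{eq:mu}
\mu_p+\mu_q\le2\qquad\text{for all }pq\in E(H).
\end{equation}
Call $p$ \emph{doubled} if $\mu_p=2$ and \emph{empty} if $\mu_p=0$.

Suppose that $p$ is doubled and has a partner $q$. A node of $W_q$ is adjacent to all but one node of $W_p$, so it has a neighbor in $S\cap W_p$. This has two consequences.
\begin{enumerate}
\item[(i)] The position $q$ is not doubled. Otherwise four nodes of $S$ span at least four edges, and so contain a cycle.
\item[(ii)] We do not have $\mu_{q-1}=\mu_q=\mu_{q+1}=1$. Otherwise the node of $S\cap W_q$ has three neighbors in $S$.
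\end{enumerate}

It suffices to show that $\mu_p=1$ for all $p$. In that case $G^*[S]$ contains the copy of every edge of $H$, because these pairs are untested. A failing pair would give one edge too many.

\paragraph{Cycles.} The left sides of the $k$ inequalities \eqref{eq:mu} sum to $2k$, so all are equalities. Thus either $\mu_p=1$ for all $p$, or $k$ is even and all positions of one parity are doubled. For even $k$, each parity class contains an anchor or two partners. An anchor cannot be doubled, and by (i) neither can both partners. So $\mu_p=1$ for all $p$.

\paragraph{Paths.} Since $\sum_p\mu_p=k$, the number $z$ of empty positions equals the number of doubled positions. The empty positions cut $[k]$ into $z+1$ intervals, possibly of length zero. By \eqref{eq:mu}, each doubled position fills one of these intervals by itself. The one remaining interval $I$ consists of the positions with $\mu_p=1$. Therefore, for some $\alpha,\beta\ge0$,
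\[
(\mu_1,\dots,\mu_k)=(\underbrace{2,0,\dots,2,0}_{2\alpha},\,1,\dots,1,\,\underbrace{0,2,\dots,0,2}_{2\beta}),\qquad I=[2\alpha+1,\,k-2\beta].
\]
By (i) and (ii), the partner of a doubled position is either empty or an endpoint of $I$. We show that $\alpha=\beta=0$.

\emph{Case $k\in\{4m,4m+1\}$.} Position $k$ is an anchor, so $\beta=0$. The doubled positions are odd and have odd partners, while the empty positions are even. So each doubled position has an endpoint of $I$ as its partner. That endpoint is not the anchor $k$, so it is $2\alpha+1$. Hence $\alpha\le1$. If $\alpha=1$, the partner of $1$ would be $3$, but it is $2m+1\ge5$.

\emph{Case $k=4m-1$.} Here $m\ge3$, because $k\ge8$. As $k$ is odd, the doubled positions are again odd and the empty ones even. The doubled positions have distinct endpoints of $I$ as partners, so $\alpha+\beta\le2$. If $\alpha\ge1$, the endpoints of $I$ lie in $\{3,5,k-2,k\}$. But the partner of $1$ is $2m+1$, and $5<2m+1<k-2$. So $\alpha=0$. The layout is invariant under $p\mapsto k+1-p$, so also $\beta=0$.

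\emph{Case $k=4m+2$.} This layout is also invariant under $p\mapsto k+1-p$. The partners $1$ and $2m+1$ are not both doubled, so $\alpha\le m$. Likewise $\beta\le m$. Thus $I$ contains $2m+1$ and $2m+2$. If $\alpha\ge1$, then $2m+1$ must be the left endpoint of $I$, so $\alpha=m$. Hence $\alpha\in\{0,m\}$, and likewise $\beta\in\{0,m\}$. Suppose that $\alpha=m$. Then position $3$ is doubled. Its partner $k-2$ is doubled if $\beta=m$, and lies in the interior of $I$ if $\beta=0$. Both are impossible. So $\alpha=0$, and by symmetry $\beta=0$.
\end{proof}

Lemma~\ref{lem:thin} and Observation~\ref{obs} prove Theorem~\ref{thm:main} for $k\ge7$. For the non-induced statement, output the complement of $G^*$. It contains $\bar H$ on a set $S$ exactly when $G^*[S]$ is isomorphic to a subgraph of $H$.

\subsection{Hardness of the six-cycle}

For $C_6$ we also test two edges of the cycle. Every position has type ``clique''. The tested pairs are all pairs between $\{1,2,3\}$ and $\{4,5,6\}$, except for the pair $14$. The blocks are
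\[
\{1,5\},\quad\{2,4\},\quad\{3\},\quad\{6\}.
\]
The pairs $15$ and $24$ are tested, and the tested pairs $25,35,16,34,26,36$ join every two blocks. So this is a template of order $4$. Note that $G^*$ has no edge between $W_1$ and $W_4$.

Let $S$ induce a $6$-cycle. Put $L=S\cap(W_1\cup W_2\cup W_3)$ and $R=S\setminus L$. The sets $W_1\cup W_2$ and $W_2\cup W_3$ are cliques, and there is no edge between $W_1$ and $W_3$. Since $S$ has no triangle, there are three possibilities when $|L|\ge3$:
\begin{enumerate}
\item[(a)] $L$ has one node in each of $W_1,W_2,W_3$, and induces a path;
\item[(b)] $L$ induces an edge and an isolated node, with one component in $W_1$ and the other in $W_3$;
\item[(c)] $L$ induces two disjoint edges, one in $W_1$ and the other in $W_3$.
\end{enumerate}
The same holds for $R$ with $W_4,W_5,W_6$. These facts are symmetric in the two sides, so we may assume $|L|\ge3$.

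In cases (b) and (c), $L$ consists of two arcs of the cycle. Then $R$ consists of the two arcs between them, and each arc of $L$ is adjacent to each arc of $R$. As $R$ is disconnected, it avoids $W_5$, and one of its arcs lies in $W_4$. This gives an edge between $W_1$ and $W_4$, a contradiction.

In case (a), $R$ also induces a path on three nodes. So $S=\{s_1,\dots,s_6\}$ with $s_p\in W_p$. The cycle consists of the paths $s_1s_2s_3$ and $s_4s_5s_6$ and a perfect matching between their ends. Since $s_1s_4$ is not an edge, the matching is $s_3s_4,s_6s_1$. Thus $s_ps_q$ is an edge exactly when $pq\in E(C_6)$, and no pair fails. This completes the proof of Theorem~\ref{thm:main}. \hfill$\Box$

\subsection{Hardness of almost all patterns}

We prove Theorem~\ref{thm:random}. Let $k$ be large and let $H$ be a uniformly random graph on $[k]$. Put $\lambda=\ceil{2\log_2k}$ and $\ell=\ceil{\log_2^4k}$. By a union bound, with probability $1-o(1)$ no clique or independent set of $H$ has more than $\lambda$ nodes.

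For all $z_1,z_2\ge0$ such that $z=z_1+z_2\le k$ and $k-z$ is even, we draw a template independently of $H$. Each position of $Q=[z]$ is a block by itself. The first $z_1$ of them have type ``clique'' and the other $z_2$ have type ``independent''. The positions outside $Q$ have type ``clique'' and are split into fixed blocks of size two. The set $F$ consists of the blocks of size two and, independently for every two blocks, one uniformly random pair between them. The template has order $(k+z)/2$.

Call a map $\phi:[k]\to[k]$ \emph{spread} if each position has at most $\lambda$ preimages and at least $\ell$ nodes are mapped outside $Q$. Call it \emph{consistent} if
\[
uv\in E(H)\iff\phi(u)\phi(v)\in E(H)
\]
whenever $\phi(u)\ne\phi(v)$ and $\phi(u)\phi(v)\notin F$.

\begin{lemma}\label{lem:spread}
With probability $1-o(1)$, none of these templates has a spread consistent map other than the identity.
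\end{lemma}

\begin{proof}
Fix $z_1,z_2$ and a spread map $\phi$ that moves exactly $j\ge1$ nodes. Call $e=\{u,v\}$ a \emph{candidate} if $\phi(u)\notin\{u,v\}$, $\phi(v)\notin Q$, and $\phi(u),\phi(v)$ lie in different blocks. Then $\phi(e)\ne e$. For each moved $u$ there are at least $\ell-2\lambda-1\ge\ell/2$ choices of $v$. So there are at least $j\ell/4$ candidates.

Two candidates \emph{conflict} if their images join the same two blocks, or if one is the image of the other. A candidate conflicts with at most $(4\lambda^2-1)+\lambda^2+1=5\lambda^2$ others. So there is a conflict-free set $\mathcal E$ of at least $j\ell/(24\lambda^2)$ candidates, depending on neither $H$ nor $F$.

For $e\in\mathcal E$, consider the event that $\phi(e)\notin F$ and exactly one of $e,\phi(e)$ is an edge of $H$. One of the two blocks joined by $\phi(e)$ has size two, so this event has probability at least $1/4$. These events depend on disjoint sets of random choices, and each of them makes $\phi$ inconsistent. Hence $\phi$ is consistent with probability at most
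\[
(3/4)^{j\ell/(24\lambda^2)}\le k^{-5j}.
\]
At most $k^{2j}$ maps move exactly $j$ nodes, and there are at most $(k+1)^2$ templates. The total probability is $O(1/k)$.
\end{proof}

So for almost every $H$, cliques and independent sets have at most $\lambda$ nodes, and we can fix templates as in Lemma~\ref{lem:spread}. Take $r_1+r_2=\sigma(H)$ such that $H$ has no partition into $r_1$ cliques and $r_2$ independent sets. We have $\sigma(H)\ge k/\lambda-1\ge\ell+1$. So we can choose $z_1\le r_1$ and $z_2\le r_2$ with $z\in\{\sigma(H)-\ell-1,\sigma(H)-\ell\}$ and $k-z$ even. We use the corresponding template, whose order is at least $(k+\sigma(H))/2-\log_2^4k$.

Consider an induced copy of $H$ in $G^*$, and let $\phi(u)$ be the position whose part contains the image of $u$. The map $\phi$ is consistent by the construction of $G^*$. The preimage of each position is a clique or an independent set of $H$, according to its type, so it has at most $\lambda$ nodes. Suppose that fewer than $\ell$ nodes are mapped outside $Q$. Putting each of them in a class by itself would partition $H$ into $r_1$ cliques and $r_2$ independent sets, which is impossible. So $\phi$ is spread, and hence it is the identity.

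The copy is therefore a transversal whose adjacencies are those of $H$, position by position. So it is faithful. Observation~\ref{obs} and Lemma~\ref{lem:sigma} finish the proof. \hfill$\Box$

\section{Limits of local reductions}\label{sec:limits}

We run the reduction only on \emph{small} inputs, those with at most $(k+t)^2$ edges. On these inputs a decision tree of depth $d$ follows at most $(d+1)^{(k+t)^2}$ different paths, because a path is determined by the places of its positive answers. So, on small inputs, each matrix entry is a function of a fixed set of at most $D=n^{o(1)}$ node pairs of $G$. We say that the entry \emph{reads} these pairs.

For $x\in V_1\times\dots\times V_t$, let $G_x$ be the input whose only edges are the $\binom t2$ pairs $x_ix_j$. For each $x$, fix a matrix in the list and indices $y(x)=(y_1,\dots,y_k)$ that induce a copy of $H$ in that matrix on input $G_x$. If any edges are removed from $G_x$, these indices no longer induce a copy of $H$.

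\subsection{Size-preserving reductions: proof of Theorem~\ref{thm:limit}}

Write $\sigma=\sigma(H)$. As $H$ has both an edge and a non-edge, $1\le\sigma\le k-2$. Suppose for a contradiction that $t>(k+\sigma)/2$. Then $t\ge\sigma+2\ge3$.

For each $x$ and each pair $e=\{i,j\}\subseteq[t]$, some entry $(y_p,y_q)$ changes when $x_ix_j$ is removed from $G_x$. That entry reads $x_ix_j$. Choose one such entry and put $\pi(e)=\{p,q\}$, where for now $p=q$ is allowed. There is a set $\Omega$ of $n^{t-o(1)}$ tuples $x$ with the same matrix and the same map $\pi$. Passing to a subsequence, we may assume that $\pi$ does not depend on $n$.

\paragraph{Step 1: what the host nodes represent.}
Let $X$ be uniform on $\Omega$ and let $Y=y(X)$. We take entropies to base $n$, and write $\approx$ for equality up to $o(1)$. Then $\h(X_I)\approx|I|$ for all $I\subseteq[t]$, and $\h(Y_p)\le1+o(1)$ for all $p$.

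Given $Y_{\pi(e)}$, there are at most $D$ possible values of $X_e$. Hence
\[
2\approx\h(X_e)\le\h(X_e,Y_{\pi(e)})\approx\h(Y_{\pi(e)})\le|\pi(e)|+o(1).
\]
It follows that $|\pi(e)|=2$ and
\begin{equation}\label{eq:ent}
\h(Y_{\pi(e)})\approx2,\qquad \h(Y_p)\approx1\ \text{ and }\ \h(X_e,Y_p)\approx2\quad\text{for }p\in\pi(e).
\end{equation}

Call a position \emph{private} if it lies in $\pi(e)$ for exactly one $e$. Suppose instead that $p\in\pi(e)\cap\pi(e')$ with $e\ne e'$. By submodularity,
\[
\h(X_{e\cap e'},Y_p)\le\h(X_e,Y_p)+\h(X_{e'},Y_p)-\h(X_{e\cup e'})\approx4-|e\cup e'|=|e\cap e'|.
\]
As $\h(Y_p)\approx1$, we get $e\cap e'=\{i\}$ for some $i$, and
\begin{equation}\label{eq:rep}
\h(X_i\mid Y_p)\approx0\approx\h(Y_p\mid X_i).
\end{equation}
We then call $p$ a \emph{representative} of $i$. By \eqref{eq:rep}, the index $i$ is unique. If $p\in\pi(f)$ for a pair $f$, then \eqref{eq:ent} and \eqref{eq:rep} give $\h(X_i\mid X_f)\approx0$, so $i\in f$. Also, $\pi(f)$ cannot consist of two representatives of the same index, because $\h(Y_{\pi(f)})\approx2$.

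Thus $\pi(\{i,j\})$ contains at most one representative of $i$ and at most one of $j$, and its other elements are private. Call $\{i,j\}$ \emph{direct} if $\pi(\{i,j\})$ has no private element.

\paragraph{Step 2: counting positions.}
Let $Z$ be the set of indices with no representative, and $Q$ the set of indices with exactly one. Let $b$ be the number of pairs inside $Q$ that are not direct. Each $\pi(e)$ has at least $|e\cap Z|$ private elements. So there are at least $(t-1)|Z|+b\ge2|Z|+b$ private positions, and
\[
k\ge|Q|+2(t-|Q|-|Z|)+2|Z|+b=2t-(|Q|-b).
\]
Hence $|Q|-b\ge2t-k>\sigma$. Delete from $Q$ one index of each pair in $Q$ that is not direct. Among the remaining indices choose a set $R$ of size $r=\sigma+1$. All pairs in $R$ are direct, and $2\le r<t$. Let $p_i$ be the representative of $i\in R$.

\paragraph{Step 3: controlling single adjacencies.}
By \eqref{eq:rep} and Markov's inequality, there is $\delta=o(1)$ such that at least half of the tuples $x\in\Omega$ satisfy, for all $i\in R$,
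\[
\Pr[X_i=x_i\mid Y_{p_i}=y_{p_i}]\ge n^{-\delta}\quad\text{and}\quad\Pr[Y_{p_i}=y_{p_i}\mid X_i=x_i]\ge n^{-\delta}.
\]
For each $i$, the pairs $(x_i,y_{p_i})$ with these two properties form a bipartite graph of maximum degree at most $n^\delta$. This graph is a union of at most $n^\delta$ matchings. So we can keep $n^{t-o(1)}$ tuples for which, for each $i\in R$, the pair $(x_i,y_{p_i})$ lies in one fixed matching. Write $\hat u$ for the host index matched to $u\in V_i$.

Next discard $x$ if some entry $(\hat x_i,\hat x_j)$, with $i,j\in R$ and possibly $i=j$, reads an edge of $G_x$ other than $x_ix_j$. Such an edge has an endpoint other than $x_i$ and $x_j$, and this endpoint has $O(D)$ possible values given $x_i$ and $x_j$. So we discard $O(Dn^{t-1})$ tuples, and $n^{t-o(1)}$ remain. Each remaining tuple has the following property for all distinct $i,j\in R$.
\begin{itemize}
\item[($*$)] On the edgeless input, the diagonal entry of $\hat x_i$ is $1$. Adding the single edge $x_ix_j$ to that input changes the entry $(\hat x_i,\hat x_j)$.
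\end{itemize}

\paragraph{Step 4: a false copy of $H$.}
Project the remaining tuples to the coordinates in $R$. This gives a set $\mathcal T$ of size $\rho n^r$ with $\rho=n^{-o(1)}$. Put $K=4^k$. Consider arrays that have, for each $i\in R$, a row of $K$ cells filled with nodes of $V_i$. Call an array \emph{full} if every choice of one cell per row gives a tuple of $\mathcal T$. Applying Jensen's inequality once per row, as in Erd\H os's box theorem \cite{Erd}, shows that at least $\rho^{K^r}n^{rK}=n^{rK-o(1)}$ arrays are full.

Call a full array \emph{bad} if two cells have the same host index, or if for some cells $u,v$, possibly equal, the entry $(\hat u,\hat v)$ reads a pair of cells other than $\{u,v\}$. In either case some cell has $O(D)$ possible values given the others. So there are $O(Dn^{rK-1})$ bad arrays, and for large $n$ we can fix a full array that is not bad.

Consider small inputs whose edges join cells of this array. By ($*$), the $rK$ host indices of the cells are always nodes of the host graph. Adjacencies within a row do not depend on the input. The adjacency of $\hat u$ and $\hat v$ in different rows depends only on whether $uv$ is an input edge, and it takes both values.

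By Ramsey's theorem, each row has $k$ cells whose host nodes form a clique or an independent set. Since $r>\sigma$, we can partition $V(H)$ into $r$ sets of the corresponding types. Map each set injectively to the chosen cells of its row. Then choose at most $\binom k2$ input edges so that the adjacencies between rows agree with $H$. The host graph now has an induced $H$. But the input has edges in only $r<t$ classes, so it has no $t$-clique. This contradiction proves the theorem. \hfill$\Box$

\subsection{Reductions of any polynomial size: proof of Theorem~\ref{thm:blowup}}

Let $H$ be $P_k$ or $C_k$ with $k\ge5$. Let $M=\{\{1,2\},\{3,4\},\dots\}$ be the matching with $\floor{(k-1)/2}$ pairs. It misses at most two positions. The first lemma uses the cancellation behind the algorithms of \cite{BKS}.

\begin{lemma}\label{lem:parity}
For every $x$, the indices $y_1,\dots,y_k$ can be renumbered so that each edge of $G_x$ is read by an entry $(y_p,y_q)$ with $p=q$ or $pq\notin M$.
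\end{lemma}

\begin{proof}
Let the input range over the $2^{\binom t2}$ spanning subgraphs of $G_x$, and work over $\mathbb F_2$. Let $d_p$ be the entry $(y_p,y_p)$. For $p\ne q$, let $b_{pq}$ be one plus the entry $(y_p,y_q)$. The indicator that $y_1,\dots,y_k$ induce a copy of $H$ is
\[
\prod_pd_p\ \sum_{H'}\ \prod_{pq\in H'}(1+b_{pq})\prod_{pq\notin H'}b_{pq}\ =\ \sum_Jc(J)\prod_pd_p\prod_{pq\notin J}b_{pq}.
\]
Here $H'$ ranges over the graphs on $[k]$ isomorphic to $H$, $J$ ranges over all graphs on $[k]$, and $c(J)$ is the number of $H'$ that contain $J$.

The indicator is $1$ on $G_x$ and $0$ on its proper subgraphs, so its sum over all these inputs is $1$. Hence, for some $J$ with $c(J)$ odd, the product $\prod_pd_p\prod_{pq\notin J}b_{pq}$ also sums to $1$. A function that ignores one of the edges sums to $0$. So every edge of $G_x$ is read by an entry in this product.

It remains to find a copy of $M$ in $J$. Since $c(J)>0$, either $J$ is a Hamiltonian cycle, and we are done, or $J$ is a disjoint union of paths. Say there are $u$ paths, of which $v$ have an edge. By ordering and orienting the paths, we get $c(J)=u!\,2^{v-1}$ for $P_k$ and $c(J)=(u-1)!\,2^{v-1}$ for $C_k$. These numbers are even if $v\ge2$. They are also even if $v=0$, since then $u=k\ge5$. So $v=1$, and then $u\le2$. Thus $J$ has a path on at least $k-1$ nodes, which contains a copy of $M$.
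\end{proof}

The second lemma is the information inequality. Its use of a random subset follows the Katz--Trevisan bound for locally decodable codes \cite{KT}, and its use of a random order follows rate bounds for locally recoverable codes \cite{TB}.

\begin{lemma}\label{lem:info}
Let $X_1,\dots,X_t$, with $t\ge2$, and $Y_1,\dots,Y_k$ be finite random variables with $\h(Y_p)\le s$ for all $p$. Suppose that for all $i\ne j$ there are distinct $p,q$ with $pq\notin M$ such that $(Y_p,Y_q)$ determines both $X_i$ and $X_j$. Then $\h(X_1,\dots,X_t)\le(3k/4+8)s$.
\end{lemma}

\begin{proof}
Let $\Lambda_i$ be the graph of all pairs $pq\notin M$ such that $(Y_p,Y_q)$ determines $X_i$. For all $i$ and $j$, equal or not, $\Lambda_i$ and $\Lambda_j$ share an edge.

For a random variable $Z$ chosen below, define weights $w_i=\h(X_i\mid X_1,\dots,X_{i-1},Z)$ and $w(I)=\sum_{i\in I}w_i$. The chain rule gives
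\begin{equation}\label{eq:weights}
w([t])=\h(X\mid Z)\qquad\text{and}\qquad w(I)\le\h(X_I\mid Z)\quad\text{for all }I\subseteq[t].
\end{equation}

Suppose first that every $\Lambda_i$ has four disjoint edges. Let $Z$ be constant. A uniformly random set $S\subseteq[k]$ contains an edge of $\Lambda_i$ with probability at least $1-(3/4)^4>2/3$. By \eqref{eq:weights}, $\frac23\h(X)\le\mathbb E\,\h(Y_S)\le ks/2$, and we are done.

Otherwise some $\Lambda_{i_0}$ has a vertex cover of size at most $6$. Add the positions missed by $M$ to this cover, to get a set $U$ of size at most $8$. Every $\Lambda_i$ shares an edge with $\Lambda_{i_0}$, so it has an edge with an endpoint in $U$. Let $v_i$ be the other endpoint.

Let $Q$ be the set of positions $q$ covered by $M$ such that, for some $j$, all edges of $\Lambda_j$ contain $q$. No pair of $M$ lies inside $Q$, since the two corresponding graphs could not share an edge. Let $P$ be the set of positions matched to $Q$ by $M$, and let $T$ consist of all other positions covered by $M$. Then $|P|=|Q|$ and $2|Q|+|T|\le k$.

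Set $Z=Y_{U\cup Q}$. From now on ``determines'' means ``determines together with $Z$''. In particular, $Y_{v_i}$ determines $X_i$.

\paragraph{An inequality for ordered sets.}
Let $S\subseteq[k]$ be linearly ordered, and write $Y_{\prec p}$ for the variables indexed by the elements of $S$ before $p$. Call $i$ \emph{known} if $Y_S$ determines $X_i$. Call $i$ \emph{repeated} if, for some $p\in S$, each of $Y_p$ and $Y_{\prec p}$ determines $X_i$. Assign each repeated $i$ to one such $p$, and let $I_p$ be the set assigned to $p$. Then
\[
\h(Y_p\mid Y_{\prec p},Z)\le\h(Y_p\mid X_{I_p},Z)=\h(Y_p\mid Z)-\h(X_{I_p}\mid Z)\le s-w(I_p).
\]
The left sides sum to $\h(Y_S\mid Z)$, which by \eqref{eq:weights} is at least the weight of the known indices. Therefore
\begin{equation}\label{eq:order}
w(\text{known})+w(\text{repeated})\le|S|s.
\end{equation}

\paragraph{Two random orders.}
First apply \eqref{eq:order} to $T$ in a uniformly random order. Then apply it to $P\cup T$, with $P$ first and $T$ after it in a uniformly random order. Let $\alpha_i$ and $\beta_i$ be the expected coefficients of $w_i$ on the left side in the two cases. Then
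\begin{equation}\label{eq:ab}
\sum_i\alpha_iw_i\le|T|s,\qquad\sum_i\beta_iw_i\le(|Q|+|T|)s.
\end{equation}
We claim that $\alpha_i+2\beta_i\ge4$ whenever $w_i>0$. For such an $i$, any $p$ for which $Y_p$ determines $X_i$ lies outside $U\cup Q$, and hence in $P\cup T$. In particular $v_i\in P\cup T$.

Suppose that $v_i\in P$, and let $q\in Q$ be matched to it. All edges of some $\Lambda_j$ contain $q$, so $\Lambda_i$ has an edge $qp$. We have $p\ne v_i$ because $qv_i\in M$. Each of $Y_p$ and $Y_{v_i}$ determines $X_i$, so $i$ is always known and repeated in the second order. Thus $\beta_i=2$.

Suppose that $v_i\in T$. Then $i$ is known in both orders. As $v_i\notin Q$, some edge of $\Lambda_i$ avoids $v_i$. If at most one endpoint of this edge lies in $T$, then $i$ is repeated in the second order with probability at least $1/2$. So $\alpha_i\ge1$ and $\beta_i\ge3/2$. If both endpoints lie in $T$, then in each order they both precede $v_i$ with probability $1/3$. So $\alpha_i,\beta_i\ge4/3$. The claim holds in all cases.

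By the claim and \eqref{eq:ab}, $4\,\h(X\mid Z)\le(2|Q|+3|T|)s$. Adding $\h(Z)\le(8+|Q|)s$ gives
\[
\h(X)\le\Big(8+\tfrac34\big(2|Q|+|T|\big)\Big)s\le(3k/4+8)s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Number each $y(x)$ as in Lemma~\ref{lem:parity}. Every position lies in a pair outside $M$. So for every $e=\{i,j\}$ there is a pair $\pi(e)=\{p,q\}\notin M$ such that $x_ix_j$ is read by one of the entries $(y_p,y_p)$, $(y_q,y_q)$, $(y_p,y_q)$. Together these entries read at most $3D$ pairs.

Classify the tuples $x$ by their matrix, by the map $\pi$, and, for each $e$, by the rank of $x_ix_j$ among these pairs in a fixed order. There are at most $n^{a+o(1)}$ classes, so some class has at least $n^{t-a-o(1)}$ tuples. Let $X$ be uniform on that class, and let $Y=y(X)$. Then $Y_{\pi(e)}$ determines $X_e$ for every $e$. With entropies to base $n$ we have $\h(Y_p)\le s+o(1)$, so Lemma~\ref{lem:info} gives
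\[
t-a-o(1)\le\h(X)\le(3k/4+8)(s+o(1)).
\]
Letting $n\to\infty$ proves the theorem.
\end{proof}

\section*{Open Problems}

It remains open whether induced $P_k$ and $C_k$ are as hard as $(k-O(1))$-clique. By Theorem~\ref{thm:blowup}, a proof would have to leave our model, for example by processing the input globally or by using the detection algorithm adaptively.

Two short paths are not covered by Theorem~\ref{thm:main}. For $P_6$ and $P_7$, independent sets give hardness of $3$-clique and $4$-clique, while Theorem~\ref{thm:limit} allows $4$ and $5$. More generally, it would be interesting to know which patterns attain the bound $\floor{(k+\sigma(H))/2}$.

\begin{thebibliography}{99}
\small
\bibitem{AAF} A.~Abboud, S.~Akmal and N.~Fischer. A truly subcubic combinatorial algorithm for induced $4$-cycle detection. arXiv:2507.18845, 2025.
\bibitem{BKS} M.~Bl\"aser, B.~Komarath and K.~Sreenivasaiah. Graph pattern polynomials. In \emph{FSTTCS}, 2018.
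\bibitem{Bol} B.~Bollob\'as. The chromatic number of random graphs. \emph{Combinatorica} 8, 1988.
\bibitem{BCE} B.~Bollob\'as, P.~Catlin and P.~Erd\H os. Hadwiger's conjecture is true for almost every graph. \emph{European J. Combin.} 1, 1980.
\bibitem{DV} M.~Dalirrooyfard and V.~Vassilevska Williams. Induced cycles and paths are harder than you think. In \emph{FOCS}, 2022. arXiv:2209.01873.
\bibitem{DVV} M.~Dalirrooyfard, T.~D.~Vuong and V.~Vassilevska Williams. Graph pattern detection: hardness for all induced patterns and faster non-induced cycles. In \emph{STOC}, 2019.
\bibitem{Erd} P.~Erd\H os. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.} 2, 1964.
\bibitem{FKZ} A.~Z.~Fan, P.~Koutris and H.~Zhao. The fine-grained complexity of Boolean conjunctive queries and sum-product problems. In \emph{ICALP}, 2023.
\bibitem{FKLL} P.~Floderus, M.~Kowaluk, A.~Lingas and E.-M.~Lundell. Induced subgraph isomorphism: are some patterns substantially easier than others? \emph{Theoret. Comput. Sci.} 605, 2015.
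\bibitem{KT} J.~Katz and L.~Trevisan. On the efficiency of local decoding procedures for error-correcting codes. In \emph{STOC}, 2000.
\bibitem{KKMS} B.~Komarath, A.~Kumar, S.~Mishra and A.~Sethia. Finding and counting patterns in sparse graphs. In \emph{STACS}, 2023.
\bibitem{MRS} P.~Manurangsi, A.~Rubinstein and T.~Schramm. The strongish planted clique hypothesis and its consequences. In \emph{ITCS}, 2021.
\bibitem{NP} J.~Ne\v set\v ril and S.~Poljak. On the complexity of the subgraph problem. \emph{Comment. Math. Univ. Carolin.} 26, 1985.
\bibitem{PS} H.~J.~Pr\"omel and A.~Steger. Excluding induced subgraphs III: a general asymptotic. \emph{Random Structures Algorithms} 3, 1992.
\bibitem{SVX} N.~Sheffield, V.~Vassilevska Williams and Z.~Xi. The limits of black-box reductions for all-pairs triangle detection. arXiv:2608.19092, 2026.
\bibitem{TB} I.~Tamo and A.~Barg. Bounds on locally recoverable codes with multiple recovering sets. In \emph{ISIT}, 2014.
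\bibitem{Note} \emph{A note on total FPT-inapproximability of $k$-Clique from the $k$-Clique hypothesis.} arXiv:2612.26260, 2026.
\bibitem{Rect} \emph{Rectangular $k$-wise matrix multiplication, triangle listing, and unified fine-grained refutations.} arXiv:2612.27091, 2026.
\end{thebibliography}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:sigma}]
Let $H$ be $P_k$ or $C_k$ with $k\ge5$. Its cliques have at most two nodes, so $\sigma(H)\ge\ceil{k/2}-1$. For the reverse inequality it suffices to partition $H$ whenever $r_1+r_2=\ceil{k/2}$, which is at least $3$.
\begin{itemize}
\item If $r_2\ge2$, split $1,\dots,k-1$ into two independent sets by parity, and put $k$ in a third class.
\item If $r_2=0$, or if $r_2=1$ and $k$ is odd, use $\{1,2\},\{3,4\},\dots$, ending with $\{k\}$ when $k$ is odd.
\item If $r_2=1$ and $k$ is even, use the independent set $\{1,4\}$ and the cliques $\{2,3\},\{5,6\},\dots,\{k-1,k\}$.
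\end{itemize}

In almost every $k$-node graph, all cliques have at most $\ceil{2\log_2k}$ nodes. This gives the lower bound on $\sigma$. Bollob\'as \cite{Bol} showed that in almost every $k$-node graph, each set of at least $k/\log_2^2k$ nodes contains an independent set of size $(2-o(1))\log_2k$. By complementation the same holds for cliques. Given any sequence of types, remove sets of this size and of the prescribed types until fewer than $k/\log_2^2k$ nodes remain. Then put each remaining node in a class by itself. This uses at most $(1+o(1))\,k/(2\log_2k)$ classes.
\end{proof}

\end{document}
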